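# Filtrations on Chow Groups and Specialization of Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective variety over $\overline{\mathbb Q}$. A category of realizations defines a filtration on the Chow groups of $X_{\mathbb C}$. M. Saito conjectured that its $r$-th graded piece, if nonzero, contains a nonzero class defined in transcendence degree $r-1$. We prove this for every category of realizations, assuming only the usual Hodge conjecture in codimension $r-1$, and hence unconditionally for $r\le 2$. Beilinson's conjecture, the generalized Hodge conjecture and the étale realization are not needed. More precisely, the whole graded piece over a finitely generated field injects by specialization into the one over a field of transcendence degree at most $r-1$. For the filtration of Green and Griffiths on cycles of codimension $p$ the standard conjectures suffice, and no hypothesis is needed if $r\le p\le 3$.

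## Introduction

Let $\bar k$ be the algebraic closure of $\mathbb Q$ in $\mathbb C$, and let $X$ be a smooth projective variety over $\bar k$. All Chow groups will have rational coefficients. Every category $\mathcal M$ of realizations gives a decreasing filtration $F_{\mathcal M}$ on $\mathrm{CH}^p(X_{\mathbb C})$, which is a candidate for the filtration of Bloch and Beilinson; see [14], [15] and (1.3). The basic example is the category $\mathrm{MHS}$ of graded-polarizable mixed Hodge structures. For this category, a cycle defined in transcendence degree less than $r-1$ never gives a nonzero element of the $r$-th graded piece ([5], [15, 2.5]). Saito proposed that degree $r-1$ is always enough.

**0.1. Conjecture** ([15, 0.2]). *Let $r\ge1$, and suppose that $\mathrm{Gr}^r_{F_{\mathcal M}}\mathrm{CH}^p(X_{\mathbb C})\neq0$. Then some cycle defined over a subfield of $\mathbb C$ of transcendence degree $r-1$ gives a nonzero element of this group.*

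The question goes back to examples of Nori and Schoen [16]. Green, Griffiths and Paranjape [6] extended these to the Albanese kernel of any surface with $p_g>0$. The strongest general result we know of is Saito's theorem [15, 0.3], which requires $\mathcal M$ to contain étale cohomology with its Galois action. It then gives (0.1) for $r\le2$, and for $r\ge3$ under two further hypotheses. One is the generalized Hodge conjecture. The other is the equality $F_{\mathcal M}=F_{\mathrm{MHS}}$, which is expected from Beilinson's conjecture on the injectivity of Abel–Jacobi maps over number fields.

We remove the étale hypothesis and the equality of the filtrations. We replace the generalized Hodge conjecture by the case $m=r-1$ of the following condition.

$(H_m)$ *For every smooth projective variety $W$ over $\bar k$, every morphism $\mathbb Q\to H^{2m}(W)(m)$ in $\mathcal M$ is the class of an algebraic cycle.*

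This holds for $m\le1$ by Lefschetz's theorem on $(1,1)$-classes. In general it follows from the Hodge conjecture in codimension $m$ for varieties over $\bar k$. If $\mathcal M$ has an $l$-adic component, it also follows from the Tate conjecture in codimension $m$.

**0.2. Theorem.** *Let $r\ge2$, and let $K$ be a finitely generated extension of $\bar k$. There are a finitely generated extension $L$ of $\bar k$ of transcendence degree at most $r-1$, and specialization maps*
$$sp:\mathrm{CH}^p(X_K)\to \mathrm{CH}^p(X_L)$$
*for all $X$ and $p$, with the following properties. For every $\mathcal M$ they preserve $F_{\mathcal M}$, and if $(H_{r-1})$ holds, then*
$$sp:\mathrm{Gr}^r_{F_{\mathcal M}}\mathrm{CH}^p(X_K)\to \mathrm{Gr}^r_{F_{\mathcal M}}\mathrm{CH}^p(X_L)\tag{0.2.1}$$
*is injective.*

**0.3. Corollary.** *For every $\mathcal M$, including $\mathcal M=\mathrm{MHS}$, Conjecture (0.1) holds for $r\le2$. It holds for an arbitrary $r$ if the Hodge conjecture is true in codimension $r-1$ for varieties over $\bar k$.*

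For $r=3$ a hypothesis on one homology group of $X$ is enough. In the next two theorems $r\ge 2$, and $sp$ is the map of (0.2).

**0.4. Theorem.** (a) *Let $r=3$. Suppose that the largest Hodge substructure of level $\le1$ of $H_{2p-3}(X_{\mathbb C},\mathbb Q)$ is supported on a closed subset of dimension $\le p-1$; for instance, it may be zero. Then (0.2.1) is injective, and (0.1) holds for this $X$ and $p$.*

(b) *Let $r$ be arbitrary. Suppose that a cycle in $F^r_{\mathcal M}\mathrm{CH}^p(X_K)$ has a spread, over a smooth projective model $S$ of $K$, such that the image of the induced map $H_{2p-r}(X_{\mathbb C},\mathbb C)\to H^r(S_{\mathbb C},\mathbb C)$ contains a nonzero holomorphic $r$-form. Then its image under (0.2.1) is nonzero.*

In the presence of an étale component, the idea of (b) is already in [15, 2.4].

Let $F_G\subset F_{\mathcal M}$ be the filtration of Green and Griffiths [5], in the form given in [15, 1.5] and recalled in (1.3). For $\mathcal M=\mathrm{MHS}$ the two filtrations agree under the Hodge conjecture [15, 0.1]. By the *standard conjecture* we mean the coincidence of homological and numerical equivalence over $\bar k$. It follows from the standard conjecture of Lefschetz type [9].

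**0.5. Theorem.** *Assume either that $r\le p\le3$, or that the standard conjecture holds.*

(a) *The map $sp:\mathrm{Gr}^r_{F_G}\mathrm{CH}^p(X_K)\to\mathrm{Gr}^r_{F_G}\mathrm{CH}^p(X_L)$ is injective. Hence (0.1) holds with $F_G$ in place of $F_{\mathcal M}$.*

(b) *If $z\in F^r_{\mathcal M}\mathrm{CH}^p(X_K)$ does not lie in $F^{r+1}_{\mathcal M}$, then $sp(z)$ is a nonzero element of $F^r_{\mathcal M}\mathrm{CH}^p(X_L)$.*

We do not prove (0.1) for $F_{\mathcal M}$ and $r\ge3$ without any hypothesis. By (0.3), a counterexample would disprove the Hodge conjecture; see also (3.4)(iii).

As in [6] and [15], we restrict a spread to a well chosen member of a Lefschetz pencil. There the member is found by Terasoma's argument [17]. We use instead the theorem of Baldi, Binyamini and Urbanik [2] on algebraic Hodge generic points, and this is what removes the étale hypothesis. The other two hypotheses are dealt with in (2.3) and (2.4). The first of these shows that a class killed by the restriction has its topological part controlled by a variety of dimension $r-2$. The second inverts the restriction in the derived category by an algebraic correspondence, which treats all higher extension groups at once. Restrictions of spreads to families of $(r-1)$-dimensional subvarieties also occur in the normal functions of Kerr and Lewis [8], [10].

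## 1. Filtrations and correspondences

**1.1. Realizations.** Varieties and cycles are defined over $\bar k$ unless we say otherwise. For a number field $k\subset\bar k$, let $\mathcal M(k)$ be one of the categories of realizations in [15, 1.1]. Its objects are mixed Hodge structures, possibly with a $k$-structure, $l$-adic components or further realizations. As in [15, 1.4], the field $k$ may be enlarged freely. We therefore let $\mathcal M$ and $\mathcal D$ be the inductive limits over $k$ of $\mathcal M(k)$ and $D^b\mathcal M(k)$. We use the following parts of the formalism of mixed sheaves ([12], [13], [14], [15, §1]).

(a) There is an exact faithful tensor functor $\mathcal M\to\mathrm{MHS}$ compatible with weights, and pure objects of $\mathcal M$ are semisimple. We write $h^{a,b}(V)=\dim\mathrm{Gr}_F^a\mathrm{Gr}^W_{a+b}V_{\mathbb C}$ for $V\in\mathcal M$.

(b) A smooth variety $Y$ has a complex $R(Y)\in\mathcal D$ with cohomology $H^m(Y)$. It is contravariant and satisfies the Künneth formula. A closed subset $Z$ gives a distinguished triangle $R_Z(Y)\to R(Y)\to R(Y\setminus Z)\to$. Proper morphisms have Gysin morphisms, compatible with supports and with restriction to open subsets of the target.

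(c) If $Y$ is smooth and projective, then $R(Y)\simeq\bigoplus_mH^m(Y)[-m]$, by an isomorphism inducing the identity on cohomology.

(d) There is a cycle map $cl:\mathrm{CH}^p(Y)\to\mathrm{Hom}_{\mathcal D}(\mathbb Q,R(Y)(p)[2p])$, compatible with pull-backs and proper direct images. Correspondences between smooth projective varieties act on the complexes $R(Y)$, compatibly with composition and with $cl$. The direct image of the fundamental cycle under $(f,g):W\to Y\times Y'$, with $W$ smooth and projective, acts by $g_*f^*$.

A correspondence of *degree zero* from $Y$ to $Y'$ is an element $\Gamma\in\mathrm{CH}^{\dim Y}(Y\times Y')$. It induces $\Gamma_*:R(Y)\to R(Y')$.

**1.2. Deligne cohomology with coefficients.** Let $H\in\mathcal M$ be pure of weight $r$. For a smooth variety $Y$ put
$$A_H(Y)=\mathrm{Hom}_{\mathcal D}(H,R(Y)[r]).$$
Let $N_H(Y)\subset A_H(Y)$ be the subgroup of elements that vanish on some dense open subset of $Y$.

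Any morphism $\xi:H\to Q[r]$ in $\mathcal D$ induces $\xi_0:H\to H^rQ$. If $\xi_0=0$, then $\xi$ lifts uniquely to $(\tau_{\le r-1}Q)[r]$, and so induces $\xi_1\in\mathrm{Ext}^1(H,H^{r-1}Q)$. If also $\xi_1=0$, then $\xi$ factors through $(\tau_{\le r-2}Q)[r]$.

**1.3. The two filtrations.** Fix $X$, $p$ and a decomposition (1.1)(c) of $R(X)$. The object $H^{(a)}=(H^{2p-a}(X)(p))^\vee$ is pure of weight $a$. Let $S$ be an irreducible smooth projective variety, and $K=\bar k(S)$. By the Künneth formula, the class of $\zeta\in\mathrm{CH}^p(X\times S)$ decomposes as
$$cl(\zeta)=\sum_a\xi^a(\zeta),\qquad \xi^a(\zeta)\in A_{H^{(a)}}(S).$$
Let $C^r(S)$ be the group of those $\zeta$ with $\xi^a(\zeta)=0$ for all $a<r$. This is the filtration induced by the Leray filtration.

Every element of $\mathrm{CH}^p(X_K)$ is the generic fiber $\zeta_K$ of some $\zeta$, called a spread. The definitions in [15, 1.4 and 1.5] read
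$$\begin{aligned}F^r_{\mathcal M}\mathrm{CH}^p(X_K)&=\{\zeta_K:\ \xi^a(\zeta)\in N_{H^{(a)}}(S)\text{ for all }a<r\},\\ F^r_{G}\mathrm{CH}^p(X_K)&=\{\zeta_K:\ \zeta\in C^r(S)\}.\end{aligned}$$
In [15] the second filtration is considered for $\mathcal M=\mathrm{MHS}$; we allow any $\mathcal M$. With $H=H^{(r)}$, the map $\xi^r$ gives an injection
$$\mathrm{Gr}^r_{F_{\mathcal M}}\mathrm{CH}^p(X_K)\hookrightarrow A_H(S)/N_H(S).\tag{1.3.1}$$

Let $\pi$ be a correspondence of degree zero from $X$ to another smooth projective variety $X'$. Let $\pi^\vee$ be the transpose of its action on $H^{2p-r}(p)$. The morphism $R(X)\to R(X')$ is triangular for the decompositions (1.1)(c), and its diagonal entries are the maps on cohomology. Hence $\pi_*$ preserves the filtrations, and
$$\xi^r(\pi_*\zeta)=\xi^r(\zeta)\circ\pi^\vee\qquad\text{for }\zeta\in C^r(S).\tag{1.3.2}$$
If only $\zeta_K\in F^r_{\mathcal M}$, this equality holds on a dense open subset of $S$.

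**1.4. Lemma.** *Let $Y,Y'$ be irreducible smooth projective varieties, and $\Gamma$ a correspondence of degree zero from $Y$ to $Y'$. Then $\Gamma_*N_H(Y)\subset N_H(Y')$. Moreover $\Gamma$ induces a map $\mathrm{CH}^p(X_{\bar k(Y)})\to\mathrm{CH}^p(X_{\bar k(Y')})$ which preserves $F_{\mathcal M}$ and $F_G$ and is compatible with (1.3.1).*

*Proof.* Let $U\subset Y$ be dense and open. The generic fiber of $\Gamma$ over $Y'$ is a zero-cycle on $Y_{\bar k(Y')}$, and it can be moved into $U_{\bar k(Y')}$. So $\Gamma_*$ is a linear combination of maps $g_*f^*$ as in (1.1)(d), where $W$ is irreducible of dimension $\dim Y'$, and either $g$ is not surjective or $f^{-1}(U)\ne\emptyset$.

In both cases $U'=Y'\setminus g(f^{-1}(Y\setminus U))$ is dense and open, and $g^{-1}(U')\subset f^{-1}(U)$. Thus $g_*f^*$ sends a class vanishing over $U$ to a class vanishing over $U'$. This applies to $A_H(Y)$ and to $\mathrm{CH}^p(X\times Y)$. Finally $\Gamma_*$ commutes with every $\xi^a$, since it does not act on the factor $R(X)$. ∎

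**1.5. Base change and specialization.** Let $f:S'\to S$ be a surjective morphism of irreducible smooth projective varieties, of relative dimension $e$. If $\lambda$ is an ample class on $S'$, then a rational multiple of $f_*(\lambda^e\,\cdot\,)$ is a left inverse of $f^*$, and it has degree zero. By (1.4), both filtrations are therefore independent of the model $S$ and strictly compatible with field extensions. So each graded piece of $\mathrm{CH}^p(X_{\mathbb C})$ is the union of those of the groups $\mathrm{CH}^p(X_K)$, for $K\subset\mathbb C$ finitely generated over $\bar k$.

If $i:T\to S$ is an irreducible smooth closed subvariety and $L=\bar k(T)$, then (1.4) applied to $i^*$ defines
$$sp:\mathrm{CH}^p(X_K)\to\mathrm{CH}^p(X_L),\qquad sp(\zeta_K)=(i^*\zeta)_L.$$
This map preserves both filtrations.

## 2. Proof of Theorem (0.2)

Fix $r\ge2$ and a smooth projective model $S$ of $K$. If $\dim S<r$ we take $T=S$, and there is nothing to prove. So assume $\dim S\ge r$.

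**2.1. Monodromy of a pencil.** Let $Y\subset S$ be a smooth complete intersection of very ample divisors, with $\dim Y=r$. Take a Lefschetz pencil $\{T_t\}$ of hypersurface sections of $Y$. Let $j:B\to\mathbb P^1$ be the locus of smooth members. On $B(\mathbb C)$ there is an exact sequence of local systems
$$0\to E\to M\to P\to0,$$
where
$$M_t=H^r(Y,T_t),\qquad E_t=H^{r-1}(T_t)/H^{r-1}(Y),$$
and $P$ is constant, equal to the primitive part of $H^r(Y)$. By hard Lefschetz, $E$ is isomorphic to the vanishing cohomology.

By adjunction, $h^0(\omega_{T_t})\ge h^0(\omega_Y(T_t))-h^0(\omega_Y)$. So we can take the degree of the pencil so large that $h^{r-1,0}(E_t)\ge2$. Put $\Pi=\pi_1(B(\mathbb C),t)$. We claim:

(2.1.1) *A nonzero subspace of $M_t$ which is stable under a subgroup of finite index of $\Pi$ contains $E_t$.*

We first show that $M_t^\Pi=0$. Let $\tilde Y\subset Y\times\mathbb P^1$ be the total space of the pencil and $\mathcal U$ its complement. Let $f$ and $g$ be their projections to $\mathbb P^1$. Since $E\neq 0$, the vanishing cycles are nonzero. Hence $R^mf_*\mathbb Q$ is constant for $m\ne r-1$, and $R^{r-1}f_*\mathbb Q=H^{r-1}(Y)\oplus j_*E$; see [4, I, 5.8]. This gives an exact sequence
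$$0\to j_*E\to R^rg_!\mathbb Q\to j_*P\to0.$$
Comparing it with $0\to j_*E\to j_*M\to j_*P$, we get $R^rg_!\mathbb Q=j_*M$.

The fibers of $g$ are smooth and affine of dimension $r$, so $R^mg_!\mathbb Q=0$ for $m<r$. Also $\mathcal U$ is an $\mathbb A^1$-bundle over $Y\setminus\Sigma$, where $\Sigma$ is the base locus, of dimension $r-2$. By weak Lefschetz,
$$M_t^\Pi=H^r_c(\mathcal U)\simeq H^{r-2}(Y,\Sigma)=0.$$

Next, $E_t$ is absolutely irreducible under $\Pi$ [4, I, 5.5]. Its monodromy group is either finite, or Zariski dense in the symplectic or orthogonal group ([4, I, 5.10], [4, II, 4.4.1]). If it were finite, the theorem of the fixed part on a finite cover would show that $E^{r-1,0}$ is flat. This would be a nonzero proper local subsystem of $E_{\mathbb C}$, which is impossible. Since $\dim E_t\ge4$, it follows that $E_t$ is irreducible under every subgroup of finite index.

Now let $M'\subset M_t$ be stable under a subgroup $\Pi'$ of finite index, which we may take normal. Suppose that $M'$ does not contain $E_t$. Then $M'\cap E_t=0$, so $M'$ embeds in $P$, and hence $M'\subset M_t^{\Pi'}$. The space $M_t^{\Pi'}$ is stable under $\Pi$ and also meets $E_t$ trivially. So it embeds in $P$ and is fixed by $\Pi$. It is therefore zero, which proves (2.1.1).

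**2.2. Choice of the subvariety.** *There is $t\in B(\bar k)$ such that every nonzero subobject of $M_t$ in $\mathcal M$ contains $E_t$.*

We use [2, Theorem 1.3]: for a quasi-projective family $g$ defined over a number field, the $\overline{\mathbb Q}$-points that are Hodge generic for the variation of mixed Hodge structure $R^mg_*\mathbb Q$ are dense. Apply this to $g:\mathcal U|_B\to B$ and $m=r$. This family is the complement of a smooth relative divisor in $Y\times B$, and the variation is $M^\vee(-r)$.

At a Hodge generic point, the Mumford–Tate group contains the connected algebraic monodromy group [1, Lemma 4]. Every mixed Hodge substructure of $M_t$ is therefore stable under a subgroup of finite index of $\Pi$, and (2.1.1) applies. This $t$ works for all $\mathcal M$.

If $\mathcal M$ has an $l$-adic component, one can avoid [2]. Let $k$ be a number field over which the pencil is defined. By [17] (see also [6], [15, 2.1]), there is $t\in B(k)$ at which the image of $\mathrm{Gal}(\bar k/k)$ is the whole arithmetic monodromy group of $M\otimes\mathbb Q_l$. Again every subobject of $M_t$ is stable under a subgroup of finite index of $\Pi$.

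From now on $T=T_t$, the map $i:T\to S$ is the inclusion, and $L=\bar k(T)$. By construction,
$$\mathrm{Hom}_{\mathcal M}(V,H^r(Y,T))=0\qquad\text{whenever }h^{r-1,0}(V)=0.\tag{2.2.1}$$
For a smooth projective variety, $NS\subset H^2$ will denote the subobject spanned by the divisor classes.

**2.3. Proposition.** *Let $q:Q\to R(T)$ be a morphism in $\mathcal D$ with $h^{r-1,0}(H^{r-1}Q)=0$. Let $H$ be pure of weight $r$, and $\xi\in A_H(S)$. Suppose that $i^*\xi=q\circ\eta$ for some $\eta:H\to Q[r]$ with $\eta_0=0$. Then $\xi_0=0$. If $r=3$, then moreover $\xi_1$ comes from $\mathrm{Ext}^1(H,NS(S))$.*

*Proof.* Since $\eta_0=0$, we may replace $Q$ by $\tau_{\le r-1}Q$. Let $\rho:R(Y)\to R(T)$ be the restriction, and choose a distinguished triangle
$$Q'\to R(Y)\oplus Q\xrightarrow{(\rho,-q)}R(T)\to.$$
The pair $(\xi|_Y,\eta)$ lifts to a morphism $H\to Q'[r]$. Hence $(\xi|_Y)_0$ factors through $H^rQ'$.

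The octahedral axiom for $R(Y)\to R(Y)\oplus Q\to R(T)$ gives an exact sequence
$$H^{r-1}Q\to H^r(Y,T)\to H^rQ'\to H^rQ=0.$$
Its first map is zero by (2.2.1), so $H^rQ'\simeq H^r(Y,T)$. Since $H$ is pure of weight $r$, we have $h^{r-1,0}(H)=0$. Thus $\mathrm{Hom}(H,H^rQ')=0$, again by (2.2.1), and $(\xi|_Y)_0=0$. As $H^r(S)\to H^r(Y)$ is injective, $\xi_0=0$.

Let $r=3$. The image of $H^2Q$ in $H^2(T)$ has $h^{2,0}=0$, so it lies in $NS(T)$. Hence $\xi_1$ maps to zero in $\mathrm{Ext}^1(H,H^2(T)/NS(T))$. The morphism
$$H^2(S)/NS(S)\to H^2(T)/NS(T)$$
is injective, by weak Lefschetz and the theorem on $(1,1)$-classes. It splits by semisimplicity. So $\xi_1$ maps to zero in $\mathrm{Ext}^1(H,H^2(S)/NS(S))$. ∎

**2.4. Proposition.** (i) *Assume $(H_{r-1})$ or the standard conjecture. Then there is a correspondence $\Phi$ of degree zero from $T$ to $S$ such that*
$$\Phi_*i^*\xi=\xi\tag{2.4.1}$$
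*for every pure $H$ of weight $r$ and every $\xi\in A_H(S)$ with $\xi_0=0$.*

(ii) *If $r=3$, then without any assumption there is a $\Phi$ such that (2.4.1) holds whenever $\xi_0=0$ and $\xi_1$ comes from $\mathrm{Ext}^1(H,NS(S))$.*

*Proof.* (i) The map $i^*:H^m(S)\to H^m(T)$ is injective for $m<r$. We first find $\Gamma\in\mathrm{CH}^{r-1}(T\times S)$ such that $\Gamma_*i^*$ is the identity in these degrees.

By semisimplicity there are left inverses in $\mathcal M$. Together they define a morphism $\mathbb Q\to H^{2r-2}(T\times S)(r-1)$, and $(H_{r-1})$ gives $\Gamma$. Under the standard conjecture, homological motives form a semisimple abelian category [7]. Then there is $\Gamma$ with $i^*\Gamma_*i^*=i^*$ on cohomology, which suffices.

The endomorphism $u=1-\Gamma_*i^*$ of $R(S)$ is zero on $H^m(S)$ for $m<r$. So if a morphism factors through $\tau_{\le m}R(S)$ with $m<r$, its composite with $u$ factors through $\tau_{\le m-1}R(S)$. If $\xi_0=0$, then $\xi$ factors through $(\tau_{\le r-1}R(S))[r]$. Since $\tau_{\le-1}R(S)=0$, we get $u^r\xi=0$. Composing correspondences, define $\Phi$ so that
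$$\Phi_*=(1+u+\dots+u^{r-1})\Gamma_*.$$
Then $\Phi_*i^*=1-u^r$, and (2.4.1) follows.

(ii) Choose morphisms of Hodge structures $H^0(T)\to H^0(S)$, $H^1(T)\to H^1(S)$ and $H^2(T)\to NS(S)$ which are left inverse to $i^*$ on their targets. They are Hodge classes in
$$H^4(T)\otimes H^0(S),\qquad H^3(T)\otimes H^1(S),\qquad H^2(T)\otimes NS(S).$$
The first is clearly algebraic. The second is the product of an ample class of $T$ with a Hodge class in $H^1(T)\otimes H^1(S)$, which is a divisor class. The third lies in $NS(T)\otimes NS(S)$. So their sum is the class of some $\Gamma\in\mathrm{CH}^2(T\times S)$.

Now $u=1-\Gamma_*i^*$ kills $H^0(S)$, $H^1(S)$ and $NS(S)$. The hypothesis on $\xi$ gives $(u\xi)_0=0$ and $(u\xi)_1=0$. Thus $u\xi$ factors through $(\tau_{\le1}R(S))[3]$, and $u^3\xi=0$. We define $\Phi$ as before. ∎

**2.5. Proof of (0.2).** Let $Z\subset T$ be a divisor, and $\tilde Z$ the disjoint union of resolutions of its components. We have $\dim Z=r-2$ and $H^m_Z(T)=H_{2r-2-m}(Z)(1-r)$. So [3, III, 8.2.4 and 8.2.5] give the following.

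(2.5.1) *All Hodge types $(a,b)$ of $H^m_Z(T)$ satisfy $a,b\ge1$. The object $W_rH^r_Z(T)$ is a quotient of $H^{r-2}(\tilde Z)(-1)$.*

Assume $(H_{r-1})$. By (1.3.1) and (1.4), it is enough to show that
$$i^*:A_H(S)/N_H(S)\to A_H(T)/N_H(T)$$
is injective for every pure $H$ of weight $r$. We may assume that $H$ is simple. Let $\xi\in A_H(S)$, and suppose that $i^*\xi$ vanishes outside a divisor $Z\subset T$. Then $i^*\xi$ lifts to $\eta:H\to R_Z(T)[r]$. We claim that $\xi$ is congruent modulo $N_H(S)$ to an element $\xi'$ with $\xi'_0=0$.

If $\eta_0=0$, we can take $\xi'=\xi$, by (2.5.1) and (2.3) with $Q=R_Z(T)$.

If $\eta_0\ne0$, then $H$ embeds in $W_rH^r_Z(T)$. By (2.5.1) and semisimplicity, there is a split injection $\iota:H\to H^{r-2}(\tilde Z)(-1)$. So $\xi_0=\beta\circ\iota$ for some
$$\beta:H^{r-2}(\tilde Z)(-1)\to H^r(S).$$
By Poincaré duality, $\beta$ is a morphism $\mathbb Q\to H^{r-2}(\tilde Z)\otimes H^r(S)(r-1)$. By $(H_{r-1})$ it is induced by a cycle $\Theta\in\mathrm{CH}^{r-1}(\tilde Z\times S)$.

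Using (1.1)(c), lift $\iota$ to $\tilde\iota:H\to R(\tilde Z)(-1)[r-2]$. The cycle $\Theta$ has dimension $\dim S-1$, so its support does not dominate $S$. Hence $\Theta_*\tilde\iota\in N_H(S)$, and $\xi'=\xi-\Theta_*\tilde\iota$ proves the claim.

By (1.4) we still have $i^*\xi'\in N_H(T)$. Then (2.4)(i) and (1.4) give
$$\xi'=\Phi_*i^*\xi'\in N_H(S).$$
Therefore $\xi\in N_H(S)$. ∎

**2.6. Proof of (0.3).** Let $r\ge2$. A nonzero class is defined over some $K\subset\mathbb C$ finitely generated over $\bar k$. Apply (0.2), and embed $L$ over $\bar k$ into a subfield of $\mathbb C$ of transcendence degree $r-1$. By (1.5) the specialized class stays nonzero over $\mathbb C$. For $r=2$ the hypothesis $(H_1)$ is Lefschetz's theorem.

Let $r=1$. A spread $\zeta$ of a nonzero class has homologically trivial fibers $\zeta_s$, and $\xi=\xi^1(\zeta)\ne0$. If $\xi_0=0$, then $\xi$ factors through $H^0(S)[1]$, so its restriction to any point $s\in S(\bar k)$ is nonzero.

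If $\xi_0\neq0$, then $\zeta$ induces a nonzero homomorphism from $\mathrm{Alb}(S)(\mathbb C)$ to the intermediate Jacobian of $X_{\mathbb C}$. We argue as in [6, §1]. The identity component of the kernel is an abelian subvariety, and so is defined over $\bar k$. The quotient by it is nonzero, and so has a $\bar k$-point of infinite order. Since the image of $S(\bar k)$ generates $\mathrm{Alb}(S)(\bar k)$, some $\zeta_s$ with $s\in S(\bar k)$ has an Abel–Jacobi invariant of infinite order. This $\zeta_s$ is not in $F^2_{\mathcal M}$. ∎

## 3. Proof of Theorems (0.4) and (0.5)

We keep the subvariety $T\subset S$ of (2.2). Put $V=H^{2p-r}(X)(p)$, $H=V^\vee$ and $n=\dim X$. We may assume $p\le n$.

**3.1. Proof of (0.4).** Let $\zeta_K\in F^r_{\mathcal M}\mathrm{CH}^p(X_K)$ have zero image under (0.2.1), and put $\xi=\xi^r(\zeta)$. As in (2.5), $i^*\xi$ lifts to $\eta:H\to R_Z(T)[r]$ for some divisor $Z\subset T$.

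(a) By hypothesis there is a morphism $w:W\to X$, with $W$ smooth and projective of dimension $\le p-1$, such that the image $H''$ of $H_{2p-3}(W)(-p)\to H$ contains every Hodge substructure of level $\le1$. We can take $w$ over $\bar k$, because spreading it out and passing to a closed fiber does not change $H''$. Write $H=H'\oplus H''$ in $\mathcal M$.

Since $\mathrm{CH}^p(W_K)=0$, formula (1.3.2) for $w^*$ shows that $\xi|_{H''}\in N_{H''}(S)$. On the other hand $H'$ has no nonzero quotient of level $\le1$, so $\eta_0|_{H'}=0$ by (2.5.1). Now (2.3), (2.4)(ii) and (1.4) give
$$\xi|_{H'}=\Phi_*i^*(\xi|_{H'})\in N_{H'}(S).$$
So $\xi\in N_H(S)$, and (0.2.1) is injective. Conjecture (0.1) follows as in (2.6).

(b) The hypothesis says that the image of $\xi_0$ has $h^{r,0}\neq0$. This does not depend on the model or on the spread, because cycles supported over a divisor contribute no holomorphic forms. So there is a simple subobject $H'\subset H$ with $h^{r,0}(H')\ne0$ and $\xi_0|_{H'}\neq0$. By (2.5.1), $\eta_0|_{H'}=0$. This contradicts (2.3). ∎

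**3.2. A projector.** Let $Z$ be smooth and projective of pure dimension $r-2$. A cycle in $\mathrm{CH}^{p-1}(Z\times X)$ induces a morphism $H^{r-2}(Z)(r-1)\to V$. Let $V_1\subset V$ be the sum of the images of all these morphisms. Taking disjoint unions, we see that $V_1$ is the image for a single cycle $\Psi\in\mathrm{CH}^{p-1}(Z_0\times X)$.

*Under the hypothesis of (0.5), we can choose $\Psi$ and $\Psi'\in\mathrm{CH}^{n-p+r-1}(X\times Z_0)$ so that $\pi=\Psi\circ\Psi'$ is the identity on $V_1$.*

A similar correspondence is obtained from the generalized Hodge conjecture in [15, 2.4]. Under the standard conjecture, semisimplicity [7] gives $\Psi'$ with $\Psi\Psi'\Psi=\Psi$ on cohomology, as required.

If $r=2$ and $p\le3$, then $V_1$ is spanned by the algebraic classes of codimension $p-1\le2$. For these classes homological and numerical equivalence coincide [11]. Let $\Psi$ consist of a basis of $V_1$, and $\Psi'$ of cycles dual to this basis.

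Let $r=p=3$, and let $\lambda$ be an ample class on $X$. We omit Tate twists. The Hodge structure $H^1(X)$ is a quotient of $H^1(C)$ for some curve $C$, and the quotient map is induced by a divisor on $C\times X$. Hence $V_1\supset\lambda H^1(X)$, and
$$V_1=\lambda H^1(X)\oplus(V_1\cap H^3(X)_{\rm prim}).$$
By the Hodge–Riemann relations, the form $\int\lambda^{n-3}xy$ is nondegenerate on $V_1$. So $\phi={}^t\Psi_*\circ\lambda^{n-3}:V\to H^1(Z_0)$ is injective on $V_1$. By semisimplicity there is an endomorphism $\psi$ of the Hodge structure $H^1(Z_0)$ such that $\Psi_*\psi\phi$ is the identity on $V_1$. Since $Z_0$ is a curve, $\psi$ is algebraic, and we take $\Psi'=\psi\phi$.

In all cases $\pi$ acts on $V$ as a projector onto $V_1$. So $1-\pi^\vee$ projects $H$ onto the annihilator $H'$ of $V_1$. Moreover
$$\pi_*\mathrm{CH}^p(X_K)=0,\tag{3.2.1}$$
because $\pi_*$ factors through $\mathrm{CH}^{r-1}((Z_0)_K)=0$.

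**3.3. Proof of (0.5).** Let $\zeta\in\mathrm{CH}^p(X\times S)$ satisfy $sp(\zeta_K)\in F_G^{r+1}$, and put $\xi=\xi^r(\zeta)$. By the localization sequence,
$$i^*\zeta=\zeta_1+g_*\zeta_2,\qquad \zeta_1\in C^{r+1}(T),\quad \zeta_2\in\mathrm{CH}^{p-1}(X\times\tilde Z),$$
where $g:\tilde Z\to T$ is a resolution of a divisor. Put $Q=R(\tilde Z)(-1)[-2]$; its cohomology has $h^{r-1,0}=0$. We get $i^*\xi=g_*\eta$, where $\eta:H\to Q[r]$ is a component of $cl(\zeta_2)$.

The transpose of $\eta_0$ has its image in $V_1$, by the definition of $V_1$. So $\eta_0|_{H'}=0$. We apply (2.3) and (2.4) to $\xi|_{H'}$. Here part (i) of (2.4) is used if $r=2$ or the standard conjecture holds, and part (ii) if $r=3$. This gives
$$\xi\circ(1-\pi^\vee)=\Phi_*i^*\xi\circ(1-\pi^\vee).\tag{3.3.1}$$

(a) Take $\zeta\in C^r(S)$ as above, and put $\zeta'=\zeta-\pi_*\zeta\in C^r(S)$. By (1.3.2) and (3.3.1),
$$\zeta'-\Phi_*i^*\zeta'\in C^{r+1}(S).$$
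By (3.2.1) we have $\zeta'_K=\zeta_K$. Hence $\zeta_K\equiv\Phi_*sp(\zeta_K)$ modulo $F_G^{r+1}$. Since $\Phi_*$ preserves $F_G$, we get $\zeta_K\in F_G^{r+1}$. This proves the injectivity, and the second assertion follows as in (2.6).

(b) Suppose that $z=\zeta_K\in F^r_{\mathcal M}$ and $sp(z)=0$. Then $i^*\xi\in N_H(T)$, so $\xi\circ(1-\pi^\vee)\in N_H(S)$ by (3.3.1) and (1.4). Also $\xi\circ\pi^\vee\in N_H(S)$, by (1.3.2) and (3.2.1). Thus $\xi\in N_H(S)$, that is, $z\in F^{r+1}_{\mathcal M}$. ∎

**3.4. Remarks.** (i) For $\mathcal M=\mathrm{MHS}$, the $a$-th graded piece vanishes over fields of transcendence degree less than $a-1$ [15, 2.5]. So the bound in (0.2) is optimal. It also follows that $F^{r+1}_{\mathcal M}\mathrm{CH}^p(X_L)=\bigcap_aF^a_{\mathcal M}\mathrm{CH}^p(X_L)$. Under the hypothesis of (0.5), part (b) therefore gives (0.1) for this $\mathcal M$ whenever the filtration on $\mathrm{CH}^p(X_{\mathbb C})$ is separated.

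(ii) Assume the hypothesis of (2.4)(i), which always holds for $r=2$. Then the classes defined in transcendence degree $\le r-1$ span exactly the subspace of $\mathrm{Gr}^r_{F_{\mathcal M}}\mathrm{CH}^p(X_{\mathbb C})$ on which $\xi^r(\zeta)_0$ vanishes over a dense open subset of $S$. They lie in this subspace because an affine variety of dimension less than $r$ has no $H^r$.

Conversely, for a class in the subspace, $\xi^r(\zeta)_0$ factors through the Gysin map of a resolution of a divisor of $S$ [3, III, 8.2.8]. As in (2.5), $\xi^r(\zeta)$ is then congruent modulo $N_H(S)$ to some $\xi'$ with $\xi'_0=0$. Hence $\zeta_K\equiv\Phi_*sp(\zeta_K)$ modulo $F^{r+1}_{\mathcal M}$. Over $\mathbb C$ the right side is a combination of fibers of $i^*\zeta$ at points of $T(\mathbb C)$. As in (1.4), these points can be taken in a dense open subset on which $\xi^a(i^*\zeta)=0$ for all $a<r$. Each such fiber lies in $F^r_{\mathcal M}$ and is defined over the residue field of a point of $T$.

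(iii) The following case shows what is left of (0.1). Let $X$ be a threefold with $h^{1,0}=h^{2,0}=h^{3,0}=0$, and let $p=r=3$. If $H^3(X)$ is supported on a divisor, then $H''=H$ in (3.1), and $\mathrm{Gr}^3_{F_{\mathcal M}}\mathrm{CH}^3(X_{\mathbb C})=0$.

Otherwise, consider the difference between the generic point of $X$ and a closed point. It lies in $F^3_{\mathcal M}$ by (1.3.2), since $H_1(X)=0$ and $H_2(X)$ is spanned by curves. Its invariant $\xi_0$ is the duality isomorphism onto $H^3(X)$, so its class in the graded piece is nonzero. For such threefolds, (0.1) is thus a statement only about possible counterexamples to the generalized Hodge conjecture. Theorem (0.5)(b) gives a nonzero cycle in $F^3_{\mathcal M}$ over a field of transcendence degree two, but we do not know that it lies outside $F^4_{\mathcal M}$.
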